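\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jump}[1]{\left\llbracket#1\right\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{A short proof of linear Rayleigh-Taylor instability for viscous, compressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
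Guo and Tice showed that two viscous, compressible fluids, with the heavier one on top, have a growing mode at every nonzero frequency below the capillary cutoff, and that no solution of the linearized equations outgrows the fastest mode. We give a short proof in the same generality: with or without surface tension, with density-dependent viscosity, and with or without periodicity. The mode is the response of the fluids to a unit force on the interface. The Riesz representation theorem constructs this response, the intermediate value theorem selects the growth rate, and the Cauchy-Schwarz inequality shows that the rate is maximal. No minimization, compact embedding, or spectral theorem is used. The modes depend continuously on the frequency, which justifies their Fourier synthesis.
\end{abstract}

\section{Formulation of the problem}

\subsection{Steady-state solution}

We work in the setting of Guo and Tice \cite{GT}. Let $I=(-m,\ell)$, $I_-=(-m,0)$, and $I_+=(0,\ell)$, where $m,\ell>0$. The horizontal cross-section is $\Gamma=\R^2$ in the non-periodic case and $\Gamma=(2\pi L\mathbb{T})^2$ in the periodic case. In Lagrangian coordinates $x=(x',x_3)$, two barotropic fluids fill the layers $\Omega_\pm=\Gamma\times I_\pm$ of the slab $\Omega=\Gamma\times I$. We write $\jump{f}$ for the trace of $f$ on $\{x_3=0\}$ from above minus its trace from below.

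Each fluid has a pressure law $P_\pm$, a shear viscosity $\ep_\pm$, and a bulk viscosity $\delta_\pm$. These are smooth functions of the density with $P_\pm'>0$, $\ep_\pm>0$, and $\delta_\pm\ge0$. We omit their subscripts from now on. Gravity has strength $g>0$, and the surface tension is $\sigma\ge0$.

Fix a steady density $\rho_0(x_3)$, smooth and positive on each of $\bar I_\pm$, with traces $\rho_0^\pm$ at $0$, such that
\begin{equation}\label{steady}
P'(\rho_0)\rho_0'=-g\rho_0,\qquad \jump{P(\rho_0)}=0,\qquad \jump{\rho_0}>0.
\end{equation}
Put $\ep_0=\ep(\rho_0)$, $\delta_0=\delta(\rho_0)$, and $\ep_*=\inf\ep_0>0$.

\subsection{The linearized equations}

For a vector field $u$, let
\[
\DD u=Du+Du^T-\tfrac23(\diverge u)\Id,\qquad S(u)=\ep_0\DD u+\delta_0(\diverge u)\Id.
\]
The linearized Navier-Stokes equations for the displacement $\eta$, the velocity $v$, and the density perturbation $q$ are
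\begin{equation}\label{lin}
\begin{cases}
\dt\eta=v,\qquad \dt q+\rho_0\diverge v=0,\\
\rho_0\dt v+\nabla(P'(\rho_0)q)+gqe_3+g\rho_0\nabla\eta_3=\diverge S(v)
\end{cases}
\end{equation}
in $\Omega_\pm$, with the conditions
\begin{equation}\label{lin_bc}
\jump{P'(\rho_0)q\,\Id-S(v)}e_3=\sigma\Delta_*\eta_3\,e_3,\qquad
\jump{\eta}=\jump{v}=0,\qquad v\vert_{x_3=-m,\ell}=0.
\end{equation}
Here $\Delta_*$ and $\nabla_*$ act in $x'$ only.

It is convenient to use the linearized enthalpy, as in \cite{JTW}. Set
\begin{equation}\label{h_def}
h(u)=P'(\rho_0)\diverge u-gu_3=\frac{P'(\rho_0)}{\rho_0}\diverge(\rho_0u).
\end{equation}
The two expressions agree by \eqref{steady}, which also gives
\[
\rho_0\nabla h(u)=\nabla(P'(\rho_0)\rho_0\diverge u)+g\rho_0(\diverge u)e_3-g\rho_0\nabla u_3.
\]
Differentiating the momentum equation and the stress condition in time, we see that $u=v$ solves
\begin{equation}\label{second}
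\begin{cases}
\rho_0\dt^2u=\rho_0\nabla h(u)+\diverge S(\dt u)\quad\text{in }\Omega_\pm,\\
\jump{\rho_0h(u)\Id+S(\dt u)}e_3=-(g\jump{\rho_0}+\sigma\Delta_*)u_3\,e_3,\\
\jump{u}=0,\qquad u\vert_{x_3=-m,\ell}=0.
\end{cases}
\end{equation}
In the other direction, every solution $u$ of \eqref{second} gives a solution of \eqref{lin}--\eqref{lin_bc}, namely
\begin{equation}\label{triple}
(\eta,v,q)=(u,\ \dt u,\ -\rho_0\diverge u).
\end{equation}

Throughout, $H^k$ denotes the piecewise Sobolev space, whose elements are of class $H^k$ on each side of the interface. The space $H_0^1$ has its usual meaning, so its elements do not jump. By a \emph{strong solution} of \eqref{lin}--\eqref{lin_bc} we mean a real solution with
\[
v\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2),\qquad \eta,q\in C^1([0,\infty);H^1).
\]
Complex solutions can be split into real and imaginary parts.

\subsection{Growing mode ansatz}

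We seek solutions of \eqref{second} of the form $u=e^{\lambda t}e^{ix'\cdot\xi}w(x_3)$, with $\lambda>0$ and $\xi\in\R^2$. On functions of $x_3$ alone we interpret all differential operators by the rule
\begin{equation}\label{rule}
(\partial_1,\partial_2,\partial_3)=(i\xi_1,\ i\xi_2,\ d/dx_3).
\end{equation}
Define
\[
\kappa=\kappa(\xi)=g\jump{\rho_0}-\sigma\abs{\xi}^2,\qquad \abs{\xi}_c=\sqrt{g\jump{\rho_0}/\sigma},
\]
with $\abs{\xi}_c=\infty$ if $\sigma=0$. Thus $\kappa>0$ exactly when $\abs{\xi}<\abs{\xi}_c$. The problem for $w$ is
\begin{equation}\label{mode}
\lambda^2\rho_0w=\rho_0\nabla h(w)+\lambda\diverge S(w)\quad\text{on }I_\pm,
\end{equation}
\begin{equation}\label{mode_bc}
\jump{\rho_0h(w)\Id+\lambda S(w)}e_3=-\kappa w_3(0)e_3,\qquad \jump{w}=0,\qquad w(-m)=w(\ell)=0.
\end{equation}
Written in components with $w=(-i\varphi,-i\theta,\psi)$, this is the system of ODEs, jump conditions, and boundary conditions for $\varphi,\theta,\psi$ in \cite[Section 1.5]{GT}.

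\section{Main results and discussion}

The main result of \cite{GT} has two halves: growing modes exist, and they realize the fastest possible growth. These are Theorems \ref{thm_mode} and \ref{thm_bound} below. We also derive the three accompanying theorems of that paper. None of the works cited in this section is used in the proofs.

The obstacle in \eqref{mode} is that both $\lambda$ and $\lambda^2$ occur. Guo and Tice replace $\lambda$ by a parameter $s$ in the viscous terms and solve a constrained minimization problem for each $s$. They use a concentrating family of test functions to show that the minimum $\mu(s)$ is negative for small $s$. They then prove that $\mu$ is locally Lipschitz and increasing, and solve $\mu(s)=-s^2$. Continuity of the rate in $\xi$ takes a second compactness argument. This scheme is also the one used in \cite{WT,JTW} and, at the level of the PDE, in \cite{DWW}.

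We use instead the fact that, at a fixed frequency, the only destabilizing term in \eqref{mode}--\eqref{mode_bc} is the single number $\kappa w_3(0)$. Replace this number by $1$, and replace $\lambda$ by any $s>0$. The resulting problem is coercive, so it has a unique solution $G(s,\xi)$. Let $\gamma(s,\xi)$ be the vertical component of $G$ at the interface. Then $G$ is a growing mode precisely when
\begin{equation}\label{dispersion}
\kappa(\xi)\,\gamma(s,\xi)=1.
\end{equation}
Since $\gamma$ decreases from $\infty$ to $0$ as $s$ increases, this equation has a root whenever $\kappa>0$.

\begin{thm}[Proved in Section \ref{sec_mode}]\label{thm_mode}
For $0<\abs{\xi}<\abs{\xi}_c$, the problem \eqref{mode}--\eqref{mode_bc} has a solution
\[
\lambda=\lambda(\abs{\xi})>0,\qquad w(\xi,\cdot)=(-i\varphi,-i\theta,\psi),
\]
where $\varphi,\theta,\psi$ are real and smooth on each of $\bar I_\pm$, and $\psi(\xi,0)\ne0$. If $R\in SO(2)$ is extended to three dimensions by $Re_3=e_3$, then $w(R\xi,\cdot)=Rw(\xi,\cdot)$.
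\end{thm}

Equation \eqref{dispersion} is a rank-one case of the Birman-Schwinger principle, and reduction to the interface is known for incompressible fluids. Pr\"uss and Simonett \cite{PS} find the growth rates for two half-spaces as zeros of an explicit boundary symbol. Wilke \cite{Wilke} treats cylindrical domains through a Neumann-to-Dirichlet operator for the Stokes system, of which $\gamma$ is a scalar analogue. These two works are the closest to ours in method. For continuous density profiles, Lafitte and Nguyen \cite{LN} invert a coercive form by the Riesz theorem and then follow the eigenvalues of a compact operator; see also \cite{BNS}. Here neither explicit formulas nor spectral theory are needed. The reduction applies to compressible fluids because gravity in the bulk is absorbed into the square $\abs{h(w)}^2$. That square already appears in \cite[Lemma 3.5]{GT}, where it serves to show that $\psi(0)\neq0$ once a minimizer has been found.

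Proposition \ref{prop_xi} shows that $\lambda$ is continuous and that
\begin{equation}\label{rate_bound}
\lambda(\abs{\xi})\le\min\left\{\sqrt{g\abs{\xi}},\ \frac{g\jump{\rho_0}-\sigma\abs{\xi}^2}{2\ep_*\abs{\xi}}\right\}.
\end{equation}
Hence $\lambda$ tends to $0$ at both ends of $(0,\abs{\xi}_c)$, also when $\sigma=0$. It follows that the maxima
\[
\Lambda=\max_{0<\abs{\xi}<\abs{\xi}_c}\lambda(\abs{\xi}),\qquad
\Lambda_L=\max\{\lambda(\abs{\xi}) : \xi\in(L^{-1}\mathbb{Z})^2,\ 0<\abs{\xi}<\abs{\xi}_c\}
\]
exist and are positive, the second provided that $L\abs{\xi}_c>1$. In the next two theorems the modes are normalized as in Proposition \ref{prop_xi}.

\begin{thm}[Proved in Section \ref{sec_synth}]\label{thm_per}
In the periodic case with $L\abs{\xi}_c>1$, let $\xi$ be a lattice point with $\lambda(\abs{\xi})=\Lambda_L$, and put
\[
u(x,t)=e^{\Lambda_Lt}\left(w(\xi,x_3)e^{ix'\cdot\xi}+w(-\xi,x_3)e^{-ix'\cdot\xi}\right).
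\]
Then \eqref{triple} is a nonzero real solution of \eqref{lin}--\eqref{lin_bc}. Each $U\in\{\eta,v,q\}$ satisfies $\norm{U(t)}_{H^k}=e^{\Lambda_Lt}\norm{U(0)}_{H^k}<\infty$ for all $k\in\mathbb{N}$ and $t\ge0$.
\end{thm}

\begin{thm}[Proved in Section \ref{sec_synth}]\label{thm_synth}
In the non-periodic case, let $f\in C_c^\infty((0,\abs{\xi}_c))$ be real and not identically zero, and put
\begin{equation}\label{synth}
u(x,t)=\frac1{4\pi^2}\int_{\R^2}f(\abs{\xi})\,w(\xi,x_3)\,e^{\lambda(\abs{\xi})t}e^{ix'\cdot\xi}\,d\xi.
\end{equation}
Then \eqref{triple} is a real solution of \eqref{lin}--\eqref{lin_bc}, and $(\eta,v,q)(Rx,t)=(R\eta,Rv,q)(x,t)$ for every rotation $R$ fixing $e_3$. For $U\in\{\eta,v,q\}$, $k\in\mathbb{N}$, and $t\ge0$,
\begin{equation}\label{synth_0}
\norm{U(0)}_{H^k}\le C_k\left(\int_{\R^2}(1+\abs{\xi}^2)^{k+1}\abs{f(\abs{\xi})}^2d\xi\right)^{1/2},
\end{equation}
\begin{equation}\label{synth_t}
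e^{\lambda_0(f)t}\norm{U(0)}_{H^k}\le\norm{U(t)}_{H^k}\le e^{\Lambda t}\norm{U(0)}_{H^k}.
\end{equation}
Here $\lambda_0(f)=\min_{\supp f}\lambda>0$, and $C_k$ depends only on $k$ and the data of Section 1.1.
\end{thm}

Jiang, Jiang, and Jiang \cite{JJJ} have pointed out that the corresponding integrals in \cite[Theorem 2.4]{GT} are only formal. Our modes are continuous in $\xi$, so \eqref{synth} is the integral of a continuous, compactly supported function.

To measure arbitrary solutions, we set
\[
\norm{v}_1^2=\int_\Omega\rho_0\abs{v}^2,\qquad
\norm{v}_2^2=\int_\Omega\frac{\ep_0}2\abs{\DD v}^2+\delta_0\abs{\diverge v}^2,
\]
and we write $\langle\cdot,\cdot\rangle_1$ and $\langle\cdot,\cdot\rangle_2$ for the associated bilinear forms. Integrals over $\Gamma$ are taken at $x_3=0$.

\begin{thm}[Proved in Section \ref{sec_growth}]\label{thm_bound}
In the non-periodic case, every strong solution satisfies
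\begin{multline*}
\norm{v(t)}_1^2+\norm{v(t)}_2^2+\norm{\dt v(t)}_1^2\\
\le Ce^{2\Lambda t}\left(\norm{v(0)}_1^2+\norm{v(0)}_2^2+\norm{\dt v(0)}_1^2+\sigma\int_\Gamma\abs{\nabla_*v_3(0)}^2\right),
\end{multline*}
where $C$ depends only on the data of Section 1.1. In the periodic case with $L\abs{\xi}_c>1$, this holds with $\Lambda_L$ in place of $\Lambda$.
\end{thm}

These exponents cannot be lowered, by Theorem \ref{thm_per} and by Theorem \ref{thm_synth} with $f$ supported near a maximum point of $\lambda$. As in \cite{GT}, where the idea is credited to \cite{HG}, the proof combines the energy identity with a lower bound for the potential energy. Variational descriptions of the maximal growth rate of a dissipative system go back at least to Barston \cite{Barston}. In our proof the lower bound is the Cauchy-Schwarz inequality for $G$, and one differential inequality finishes the argument.

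The remaining periodic case has no exponential growth. For $j\ge1$ let
\[
K_j=\frac12\norm{\dt^jv(0)}_1^2+\frac12\int_\Omega\frac{\rho_0}{P'(\rho_0)}\abs{h(\dt^{j-1}v(0))}^2+\frac\sigma2\int_\Gamma\abs{\nabla_*\dt^{j-1}v_3(0)}^2.
\]

\begin{thm}[Proved in Section \ref{sec_growth}]\label{thm_stable}
Consider the periodic case with $L\abs{\xi}_c\le1$, and write $\norm{\cdot}_*=\norm{\cdot}_1+\norm{\cdot}_2$. There is a constant $C_*$, depending only on the data of Section 1.1, such that strong solutions satisfy
\begin{align}
\norm{v(t)}_*&\le\norm{v(0)}_*+C_*\sqrt{tK_1},\label{st_v}\\
\norm{\eta(t)}_*&\le\norm{\eta(0)}_*+t\norm{v(0)}_*+\tfrac23C_*t^{3/2}\sqrt{K_1}.\label{st_eta}
\end{align}
If $j\ge1$ and $\dt^{j-1}(\eta,v,q)$ is a strong solution, then
\begin{equation}\label{st_j}
\sup_{t\ge0}\frac12\norm{\dt^jv(t)}_1^2+\int_0^\infty\norm{\dt^jv}_2^2\,dt\le2K_j.
\end{equation}
If $\dt^j(\eta,v,q)$ is a strong solution as well, then
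\begin{equation}\label{st_jj}
\sup_{t\ge0}\norm{\dt^jv(t)}_2^2\le\norm{\dt^jv(0)}_2^2+2\sqrt{K_jK_{j+1}}.
\end{equation}
\end{thm}

In \cite[Theorem 2.6]{GT} this is stated with $C_*=3$. Remark \ref{rem_three} shows that the constant in \eqref{st_v} must in fact depend on the data.

Section 3 constructs $G$ and the growing solutions. Section 4 treats arbitrary solutions.

\section{A family of forced problems}

\subsection{Solutions to \eqref{mode}--\eqref{mode_bc} via the Riesz theorem}\label{sec_mode}

Fix $\xi\in\R^2$ and recall the rule \eqref{rule}. On $X=H_0^1(I;\mathbb{C}^3)$ define the bounded, non-negative Hermitian forms
\begin{gather*}
J(w,z)=\int_I\rho_0\,w\cdot\bar z,\qquad
W(w,z)=\int_I\frac{\rho_0}{P'(\rho_0)}h(w)\overline{h(z)},\\
V(w,z)=\int_IS(w):\overline{Dz}=\int_I\frac{\ep_0}2\DD w:\overline{\DD z}+\delta_0\diverge w\,\overline{\diverge z}.
\end{gather*}
For $s\ge0$ put
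\[
B_s=s^2J+sV+W.
\]
We abbreviate $J(z,z)$ to $J(z)$, and likewise for the other forms. If $w,\tilde w\in X\cap H^2$ and $z\in X$, then \eqref{h_def} and an integration by parts on each of $I_\pm$ give
\begin{multline}\label{green}
-\int_I\big(\rho_0\nabla h(w)+\diverge S(\tilde w)\big)\cdot\bar z\\
=W(w,z)+V(\tilde w,z)+\jump{\rho_0h(w)\Id+S(\tilde w)}e_3\cdot\overline{z(0)}.
\end{multline}

We need two facts about these forms. The first is Korn's inequality, with its classical proof. The second says that the interface can be displaced at no cost in $W$.

\begin{lem}\label{lem_forms}
For all $z\in X$,
\begin{equation}\label{korn}
V(z)\ge\ep_*\int_I\left(\abs{z'}^2+\abs{\xi}^2\abs{z}^2\right)\ge2\ep_*\abs{\xi}\abs{z(0)}^2.
\end{equation}
If $\xi\ne0$, there is $z^0\in X$ with $z^0_3(0)=1$ and $W(z^0)=0$.
\end{lem}

\begin{proof}
Pointwise,
\[
\tfrac12\abs{\DD z}^2=\abs{Dz}^2+\sum_{j,k}\partial_jz_k\overline{\partial_kz_j}-\tfrac23\abs{\diverge z}^2.
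\]
The sum has integral $\int_I\abs{\diverge z}^2$. For $z\in C_c^\infty(I)$ this follows from two integrations by parts, and it extends to $X$ by density. Hence $V(z)\ge\ep_*\int_I\abs{Dz}^2$, which is the first inequality. For the second, add the two bounds
\[
\abs{\xi}\abs{z(0)}^2\le\int_{I_\pm}2\abs{\xi}\abs{z}\abs{z'}\le\int_{I_\pm}\left(\abs{z'}^2+\abs{\xi}^2\abs{z}^2\right).
\]

Next take $\chi\in C_c^\infty(I)$ equal to $1$ near $0$, and set
\[
z^0=\frac{\rho_0^\pm}{\rho_0}\left(\frac{i\xi_1\chi'}{\abs{\xi}^2},\ \frac{i\xi_2\chi'}{\abs{\xi}^2},\ \chi\right)\quad\text{on }I_\pm.
\]
Both traces at $0$ equal $e_3$, so $z^0\in X$. Also $\diverge(\rho_0z^0)=0$ on $I_\pm$, so $h(z^0)=0$.
\end{proof}

Let $s>0$. By \eqref{korn}, $B_s$ is an inner product on $X$ equivalent to the usual one. The Riesz theorem gives a unique $G=G(s,\xi)\in X$ such that
\begin{equation}\label{G_def}
B_s(G,z)=\overline{z_3(0)}\quad\text{for all }z\in X.
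\end{equation}
Clearly $G\neq0$. Taking $z=G$, we find that
\[
\gamma(s,\xi):=G_3(0)=B_s(G)>0.
\]
The Cauchy-Schwarz inequality applied to \eqref{G_def} reads
\begin{equation}\label{CS}
\abs{z_3(0)}^2\le\gamma(s,\xi)\,B_s(z)\quad\text{for all }z\in X.
\end{equation}
The bounded operator representing $B_s$ in the usual inner product of $X$ is invertible and is a polynomial in $(s,\xi)$. Since inversion is continuous, $G$ and $\gamma$ are continuous on $(0,\infty)\times\R^2$.

\begin{lem}\label{lem_gamma}
For $\xi\ne0$, the map $s\mapsto\gamma(s,\xi)$ is a decreasing bijection of $(0,\infty)$, and
\begin{equation}\label{gamma_bounds}
2\ep_*\abs{\xi}s\le\frac1{\gamma(s,\xi)}\le s^2J(z^0)+sV(z^0).
\end{equation}
\end{lem}

\begin{proof}
The left inequality holds because $\gamma=B_s(G)\ge sV(G)\ge2\ep_*\abs{\xi}s\gamma^2$. The right one is \eqref{CS} with $z=z^0$. By the intermediate value theorem, $\gamma(\cdot,\xi)$ therefore takes every positive value. If $s<r$, then \eqref{CS} with $z=G(r,\xi)$ gives
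\[
\gamma(r,\xi)^2\le\gamma(s,\xi)B_s(z)<\gamma(s,\xi)B_r(z)=\gamma(s,\xi)\gamma(r,\xi),
\]
so $\gamma(r,\xi)<\gamma(s,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mode}]
Since $\kappa>0$, Lemma \ref{lem_gamma} gives a unique $\lambda>0$ with $\kappa\gamma(\lambda,\xi)=1$. Let $w=G(\lambda,\xi)$. Then $w_3(0)=1/\kappa\neq0$, and \eqref{G_def} becomes
\begin{equation}\label{weak}
B_\lambda(w,z)=\kappa w_3(0)\overline{z_3(0)}\quad\text{for all }z\in X.
\end{equation}

Test functions supported in $I_\pm$ show that \eqref{mode} holds there in the sense of distributions. The coefficient of $w''$ in \eqref{mode} is the invertible matrix
\[
\diag\big(\lambda\ep_0,\ \lambda\ep_0,\ \lambda(\tfrac43\ep_0+\delta_0)+P'(\rho_0)\rho_0\big).
\]
The equation thus has the form
\begin{equation}\label{ode}
w''=M_1w'+M_0w\quad\text{on }I_\pm,
\end{equation}
with matrices $M_0,M_1$ that are smooth in $(x_3,\lambda,\xi)\in\bar I_\pm\times(0,\infty)\times\R^2$. By induction $w\in H^k$ for every $k$, so $w$ is smooth on $\bar I_\pm$. Now \eqref{green} with $\tilde w=\lambda w$, together with \eqref{mode} and \eqref{weak}, gives the first condition in \eqref{mode_bc}, because $z(0)$ is arbitrary. The other conditions hold because $w\in X$.

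The forms are unchanged by $(\xi,w,z)\mapsto(R\xi,Rw,Rz)$, and they are conjugated by $(\xi,w,z)\mapsto(-\xi,\bar w,\bar z)$. Uniqueness in \eqref{G_def} therefore gives
\begin{equation}\label{symm}
G(s,R\xi)=RG(s,\xi),\qquad G(s,-\xi)=\overline{G(s,\xi)}.
\end{equation}
So $\gamma$ and $\lambda$ are radial in $\xi$, and $w$ is equivariant. Taking for $R$ the rotation by $\pi$, we get $\bar w=(-w_1,-w_2,w_3)$. This says that $\varphi,\theta,\psi$ are real.
\end{proof}

\subsection{Dependence of the solutions on $\xi$}

A mode may be multiplied by any positive function of $\abs{\xi}$ without affecting Theorem \ref{thm_mode}. We use this freedom only to make the constant in \eqref{synth_0} independent of $\supp f$.

\begin{prop}\label{prop_xi}
The function $\lambda$ is continuous on $(0,\abs{\xi}_c)$ and satisfies \eqref{rate_bound}. The modes can be normalized so that, for every $k$, the map $\xi\mapsto w(\xi,\cdot)\in H^k$ is continuous and bounded on $\{0<\abs{\xi}<\abs{\xi}_c\}$.
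\end{prop}

\begin{proof}
For $s_1,s_2>0$, Lemma \ref{lem_gamma} shows that $s_1<\lambda(\abs{\xi})<s_2$ is equivalent to
\[
\kappa(\xi)\gamma(s_1,\xi)>1>\kappa(\xi)\gamma(s_2,\xi).
\]
This is an open condition on $\xi$, so $\lambda$ is continuous.

The second bound in \eqref{rate_bound} is the left inequality in \eqref{gamma_bounds} at $s=\lambda$. For the first, expand the square and use \eqref{steady} to obtain, on $I_\pm$,
\[
\frac{\rho_0\abs{h(z)}^2}{P'(\rho_0)}=P'(\rho_0)\rho_0\abs{\diverge z}^2-2g\rho_0\operatorname{Re}\big(i(\xi_1z_1+\xi_2z_2)\bar z_3\big)-g\big(\rho_0\abs{z_3}^2\big)'.
\]
Integration gives
\begin{equation}\label{low}
W(z)\ge g\jump{\rho_0}\abs{z_3(0)}^2-g\abs{\xi}J(z)\quad\text{for all }z\in X,\ \xi\in\R^2.
\end{equation}
By \eqref{weak} and \eqref{low}, $\lambda^2J(w)\le\kappa\abs{w_3(0)}^2-W(w)\le g\abs{\xi}J(w)$, as required.

The map $\xi\mapsto G_\xi:=G(\lambda(\abs{\xi}),\xi)$ is continuous into $X$. By \eqref{ode} and induction, it is continuous into every $H^k$. Take a locally finite partition of unity $(\chi_n)_{n\ge1}$ on $(0,\abs{\xi}_c)$, with each $\chi_n$ continuous and compactly supported, and set
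\[
w(\xi,\cdot)=\Big(\sum_n\chi_n(\abs{\xi})\norm{G_\xi}_{H^n}\Big)^{-1}G_\xi.
\]
The factor is positive, continuous, and radial. We have $\norm{w(\xi,\cdot)}_{H^k}\le1$ unless $\abs{\xi}$ lies in the compact set $\bigcup_{n<k}\supp\chi_n$, and there the norm is bounded by continuity.
\end{proof}

\subsection{Solutions to \eqref{lin}--\eqref{lin_bc}}\label{sec_synth}

It remains to superpose the modes.

\begin{proof}[Proof of Theorem \ref{thm_per}]
Both summands of $u$ are periodic, piecewise smooth solutions of \eqref{second}. They are complex conjugates by \eqref{symm}, and $u_3(x',0,0)=2\psi(\xi,0)\cos(x'\cdot\xi)$ does not vanish identically. Time enters \eqref{triple} only through the factor $e^{\Lambda_Lt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_synth}]
By Proposition \ref{prop_xi}, the integrand in \eqref{synth} and all its $(x,t)$-derivatives are continuous in $(\xi,x,t)$ for $x$ in either closed layer. They are also compactly supported in $\xi$. We may therefore differentiate under the integral, and $u$ solves \eqref{second}. Reality and equivariance follow from \eqref{symm} and the substitutions $\xi\mapsto-\xi$ and $\xi\mapsto R\xi$.

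The horizontal Fourier transforms of $\eta,v,q$ are $f(\abs{\xi})e^{\lambda t}$ times
\[
w,\qquad\lambda w,\qquad-\rho_0(i\xi_1w_1+i\xi_2w_2+w_3'),
\]
respectively. By Parseval's theorem we may take, as in \cite{GT},
\[
\norm{U}_{H^k}^2=\sum_\pm\sum_{j=0}^k\int_{\R^2}(1+\abs{\xi}^2)^{k-j}\big\Vert\partial_3^j\hat U(\xi,\cdot)\big\Vert_{L^2(I_\pm)}^2d\xi.
\]
Then \eqref{synth_0} holds because $\lambda\le\Lambda$ and $w$ is bounded in $H^{k+1}$. The bounds \eqref{synth_t} hold because $\lambda_0(f)\le\lambda\le\Lambda$ on $\supp f$.
\end{proof}

\section{Growth of arbitrary solutions}

\subsection{Preliminary estimates}

We treat the three cases together. Let $a=\Lambda$ in the non-periodic case. In the periodic case let $a=\Lambda_L$ if $L\abs{\xi}_c>1$, and $a=0$ otherwise. The potential energy of a field $u\in H_0^1(\Omega)\cap H^2$ is
\[
E(u)=\int_\Omega\frac{\rho_0}{P'(\rho_0)}\abs{h(u)}^2+\int_\Gamma\left(\sigma\abs{\nabla_*u_3}^2-g\jump{\rho_0}\abs{u_3}^2\right).
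\]

\begin{lem}\label{lem_pos}
Every such $u$ satisfies $a^2\norm{u}_1^2+a\norm{u}_2^2+E(u)\ge0$.
\end{lem}

\begin{proof}
By Parseval's theorem it suffices to show that $B_a(z)\ge\kappa\abs{z_3(0)}^2$ for all $z\in X$ and every frequency $\xi$ of $\Gamma$. This is trivial if $\kappa\le0$, and it follows from \eqref{low} if $\xi=0$. At any other frequency $a\ge\lambda(\abs{\xi})$, so \eqref{CS} gives
\[
B_a(z)\ge B_\lambda(z)\ge\frac{\abs{z_3(0)}^2}{\gamma(\lambda,\xi)}=\kappa\abs{z_3(0)}^2.\qedhere
\]
\end{proof}

Parseval's theorem also turns \eqref{korn} into $\ep_*\int_\Omega\abs{Du}^2\le\norm{u}_2^2$. With the Poincar\'e inequality in $x_3$, this gives
\begin{equation}\label{korn3}
\norm{u}_{H^1}\le C\norm{u}_2\quad\text{and}\quad\norm{u}_1+\norm{u}_2\le C_*\norm{u}_2\qquad\text{for }u\in H_0^1(\Omega).
\end{equation}

Next consider a strong solution with one more time derivative, that is,
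\begin{equation}\label{extra}
v\in C^1([0,\infty);H^2)\cap C^2([0,\infty);L^2).
\end{equation}
Multiply \eqref{second} for $u=v$ by $\dt v$, and integrate by parts over $\Omega_\pm$ as in \eqref{green}. The interface term is $-\int_\Gamma\dt v_3\,(g\jump{\rho_0}+\sigma\Delta_*)v_3$, so we obtain the energy identity
\begin{equation}\label{energy}
\frac{d}{dt}\left(\norm{\dt v}_1^2+E(v)\right)=-2\norm{\dt v}_2^2.
\end{equation}

For a general strong solution, the averages $\tau^{-1}\int_t^{t+\tau}(\eta,v,q)$ are strong solutions that satisfy \eqref{extra}. As $\tau\to0$, their velocities converge to $v$ in $C([0,T];H^2)\cap C^1([0,T];L^2)$ for every $T$.

\subsection{Proof of Theorems \ref{thm_bound} and \ref{thm_stable}}\label{sec_growth}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
Here $a>0$. Both sides of the estimate pass to the limit under the averaging just described, so we may assume \eqref{extra}. Put
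\[
N=\norm{\dt v}_1^2+a^2\norm{v}_1^2+a\norm{v}_2^2,\qquad
F=N+\left(a^2\norm{v}_1^2+a\norm{v}_2^2+E(v)\right).
\]
Lemma \ref{lem_pos} says that $N\le F$. By \eqref{energy},
\begin{align*}
\frac{dF}{dt}&=-2\norm{\dt v}_2^2+4a^2\langle v,\dt v\rangle_1+4a\langle v,\dt v\rangle_2\\
&=2aN-2a\norm{\dt v-av}_1^2-2\norm{\dt v-av}_2^2\ \le\ 2aF.
\end{align*}
Hence $N(t)\le e^{2at}F(0)$. Finally, \eqref{korn3} gives
\[
E(v(0))\le C\norm{v(0)}_2^2+\sigma\int_\Gamma\abs{\nabla_*v_3(0)}^2,
\]
which bounds $F(0)$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stable}]
Now $a=0$, so $E\ge0$ by Lemma \ref{lem_pos}. Under \eqref{extra}, integration of \eqref{energy} yields
\begin{equation}\label{diss}
\frac12\norm{\dt v(t)}_1^2+\int_0^t\norm{\dt v}_2^2\le K_1.
\end{equation}
This extends to all strong solutions by averaging, \eqref{korn3}, and weak lower semicontinuity in $L^2(0,t;H_0^1)$. By \eqref{korn3} and \eqref{diss},
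\[
\norm{v(t)-v(0)}_*\le C_*\int_0^t\norm{\dt v}_2\le C_*\sqrt{tK_1}.
\]
This proves \eqref{st_v}, and integrating it in time proves \eqref{st_eta}. Applying \eqref{diss} to $\dt^{j-1}(\eta,v,q)$ gives \eqref{st_j}, and also $\int_0^\infty\Vert\dt^jv\Vert_2^2\le K_j$. Then \eqref{st_jj} follows by integrating
\[
\frac{d}{dt}\norm{\dt^jv}_2^2=2\langle\dt^jv,\dt^{j+1}v\rangle_2
\]
and using the Cauchy-Schwarz inequality.
\end{proof}

\begin{remark}\label{rem_three}
No absolute constant can serve as $C_*$ in \eqref{st_v}. Take $\delta=0$ and $\ep(\rho)=\frac34\nu\rho P'(\rho)$ with $\nu>0$. Let $\zeta\in H_0^1(I)$ be a weak Sturm-Liouville eigenfunction,
\[
-(P'(\rho_0)\rho_0\zeta')'=\omega^2\rho_0\zeta\ \text{ on }I,\qquad\omega>0,\qquad\norm{\zeta e_3}_1=1.
\]
Then $u=y(t)\zeta(x_3)e_3$ solves \eqref{second} whenever $\ddot y+\nu\omega^2\dot y+\omega^2y=0$. With $y(0)=1$ and $\dot y(0)=0$, the solution \eqref{triple} has $v(0)=0$ and $K_1=\omega^4/2$. At $t=\pi/(2\omega)$ we have $\norm{v(t)}_1\to\omega$ as $\nu\to0$. An absolute constant would therefore satisfy $C_*^2\ge4/(\pi\omega)$. But multiplying $P,g,\sigma$ by a common small factor makes $\omega$ arbitrarily small and leaves $\rho_0$ and $\abs{\xi}_c$ unchanged.
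\end{remark}

\end{document}
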